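\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ta}{Theorem 1}
\newtheorem*{tb}{Theorem 2}
\newtheorem*{co}{Corollary}

\begin{document}

\title[Edge-regular graphs with dense neighbourhoods]{A finiteness theorem for edge-regular graphs with dense neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a connected graph of valency $k$ in which every edge lies in exactly $t$ triangles. It is classical that $\Gamma$ is finite if $t\geq 2k/3-1$, while line graphs of trees give infinite examples with $t=k/2-1$. We prove that $\Gamma$ is finite as soon as $t\geq 0.5216\,k$, and that above this ratio its diameter is bounded in terms of $t/k$ alone. We also prove that the best possible condition $t>k/2-1$ suffices if $k\leq 32$, and for every $k$ if the $\mu$-graphs are small or triangle-free.
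\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question: how dense must the neighbourhoods of a graph be in order to force the graph to be finite?

A graph is {\it $(k,t)$-regular}, or {\it edge-regular}, if every vertex has $k$ neighbours and every edge lies in $t$ triangles. Equivalently, the neighbourhood of each vertex induces a $t$-regular graph on $k$ vertices. The graph may be infinite, but $k$ is finite. Throughout we write
$$b=k-t-1.$$
The possible pairs $(k,t)$ were studied by Zelinka \cite{zel} and by Conder, Schillewaert and Verret \cite{csv}. Large connected examples are the subject of the work of Chapman, Linial and Peled \cite{clp} on high-dimensional expanders. We ask for which pairs there are infinite, or arbitrarily large, connected $(k,t)$-regular graphs.

Two bounds are classical. The line graph of the $(t+2)$-regular tree is infinite and $(2t+2,t)$-regular, so $t/k$ can be arbitrarily close to $1/2$. In the other direction, if $k\geq 3b$, that is $t\geq 2k/3-1$, then a connected $(k,t)$-regular graph has diameter at most two; see Brouwer, Cohen and Neumaier (Section 1.4 in \cite{bcn}). Later work moved the second bound by an additive constant, to $k\geq 3b-3$ in Belousov and Makhnev \cite{bm}. I know of no earlier result which lowers the ratio $2/3$ without further hypotheses.

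Let $\tau=(1+\sqrt5)/2$ and $\theta=\tau^{-5}=0.09016\ldots$ In Section 4 we prove:

\begin{ta}
Let $\Gamma$ be a connected $(k,t)$-regular graph.\\
{\bf a.} If $t\geq(1+\theta)b$, then $\Gamma$ is finite, of diameter at most $2t+1$.\\
{\bf b.} If $t\geq(1+\theta+\eta)b$ for some $\eta>0$, then $\Gamma$ has diameter at most $4/\eta+2$.
\end{ta}

Since $(1+\theta)/(2+\theta)=(31-5\sqrt5)/38=0.52157\ldots$, part {\bf a} applies whenever $t\geq0.5216\,k$. This gives:

\begin{co}
The supremum of $t/k$, taken over the pairs $(k,t)$ for which there are infinite or arbitrarily large connected $(k,t)$-regular graphs, lies between $1/2$ and $0.5216$.
\end{co}

A {\it $\mu$-graph} is the subgraph induced on the common neighbours of two vertices at distance two. In Section 5 we find the exact threshold in three cases:

\begin{tb}
Let $\Gamma$ be a connected $(k,t)$-regular graph with $k\leq 2t+1$. Assume one of the following:
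\begin{itemize}
\item[{\bf a.}] $k\leq 32$;
\item[{\bf b.}] no $\mu$-graph of $\Gamma$ contains a triangle;
\item[{\bf c.}] every $\mu$-graph of $\Gamma$ has at most $1+\sqrt{(2t+2-k)t}$ vertices.
\end{itemize}
Then $\Gamma$ is finite, of diameter at most $2tb+1$. In none of the three cases does finiteness follow from $k\leq 2t+2$.
\end{tb}

{\it Remarks}:

{\bf 1.} I expect that $k\leq 2t+1$ always forces finiteness, but I have not proved this. The pairs left open are those with $b\geq16$ and $b\leq t<(1+\theta)b$. The only obstacle in our argument is the term $-2e(M)$ in Proposition 3.2.

{\bf 2.} The neighbourhoods are not assumed to be isomorphic to one another, and Theorem 1 assumes nothing about pairs of vertices at distance two. In particular, if $\Delta$ is any $t$-regular graph on $k$ vertices with $t\geq0.5216\,k$, then there are only finitely many connected graphs which are locally $\Delta$.

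{\bf 3.} Under stronger regularity assumptions more is known. Koolen and Park \cite{kp} classified the distance-regular graphs of diameter at least three with $t\geq k/2-1$. Weetman \cite{wee} bounded the diameter of graphs which are locally $\Delta$ for several classes of strongly regular graphs $\Delta$. Further bounds from local intersection data were obtained recently by Chen \cite{chen}, who also gives an infinite connected graph which is locally an edge-regular graph of diameter two, with $(k,t)=(192,64)$.

{\bf 4.} The plan of bounding the diameter by a local quantity which is strictly monotone along a geodesic is due to Terwilliger \cite{ter} and Weetman \cite{wee}. They count neighbours which are closer to, or farther from, a base vertex. Our quantity counts {\it non-edges} among the common neighbours of an edge, and it vanishes identically on line graphs of trees. Also, the geodesic is not given in advance: it is chosen one vertex at a time by averaging.

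{\bf 5.} Question (4) of \cite{csv} asks for a pair $(k,t)$ with several connected examples, all of them finite. By Theorem 2 every pair $(2t,t)$ with $3\leq t\leq16$ has this property, since $K_{t,t,t}$ and the line graph of $K_{t+2}$ are two examples. Question (5) of \cite{csv} asks for a pair with an infinite example but no finite one. There is no such pair with $k\leq16$. Indeed, an infinite example has either a finite component or an infinite one. In the second case $k\geq 2t+2$ by Theorem 2, and $kt$ is even. Table 1 of \cite{csv} gives a finite example for each such pair.

\section{Preliminaries and definitions}

\subsection{Graphs}
All graphs are simple. We write $\Gamma(x)$ for the set of neighbours of a vertex $x$. For a finite set $X$ of vertices, $e(X)$ is the number of edges inside $X$, and $\nu(X)$ is the number of {\it ordered} pairs of distinct non-adjacent vertices of $X$. For disjoint sets $X$ and $Y$, $e(X,Y)$ is the number of edges between them.

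From now on $\Gamma$ is a connected $(k,t)$-regular graph. If $b=0$ then $\Gamma$ is complete and the diameter bounds are trivial, so we assume $b\geq1$. Set
$$\varepsilon=2t+2-k=t+1-b.$$
Thus the conditions $k\leq2t+1$, $t\geq b$ and $\varepsilon\geq1$ are equivalent. For adjacent vertices $x,y$ set $T(x,y)=\Gamma(x)\cap\Gamma(y)$. This set has $t$ elements.

\subsection{Levels}
Fix a vertex $o$. The {\it level} $h(v)$ of a vertex $v$ is its distance from $o$. The levels of adjacent vertices differ by at most one. A path $(x_0,\ldots,x_j)$ is {\it ascending} if $h(x_{i+1})=h(x_i)+1$ for all $i<j$.

For an ascending edge $(x,y)$, the set $T(x,y)$ is the disjoint union of
\begin{align*}
P(x,y)&=\{w\in T(x,y)\mid h(w)=h(x)\},\\
Q(x,y)&=\{w\in T(x,y)\mid h(w)=h(y)\}.
\end{align*}
The {\it balance} of the edge $(x,y)$ is the integer
$$\Phi(x,y)=\nu(Q(x,y))-\nu(P(x,y)).$$

\subsection{An inequality}
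The constant $\theta$ comes from the following lemma.

\begin{lem}
If $c,a,s$ are non-negative real numbers, then
$$c\,a\,s\leq\theta\,(c+a+s)(c+a)(a+s).$$
\end{lem}

\begin{proof}
Let $g=\sqrt{cs}$. Since $c+s\geq2g$, we have $c+a+s\geq a+2g$ and $(c+a)(a+s)\geq(a+g)^2$. Using $\tau^2=\tau+1$ and $\tau^5=5\tau+3$, one checks that
$$(a+2g)(a+g)^2-\tau^5ag^2=(a-\tau^{-1}g)^2(a+2\tau^2g).$$
The right side is non-negative, and the lemma follows.
\end{proof}

\section{The balance along an ascending path}

We first show that the balance of an edge can be read off in the neighbourhood of either of its ends.

\begin{lem}
Let $(x,y)$ be an ascending edge and let $v\in\{x,y\}$. Set $Y=\Gamma(v)\setminus(T(x,y)\cup\{x,y\})$. Then
$$\Phi(x,y)=e(Q(x,y),Y)-e(P(x,y),Y).$$
In particular $|\Phi(x,y)|\leq tb$.
\end{lem}

\begin{proof}
Write $T,P,Q$ for the three sets attached to $(x,y)$. For $w\in T$, let $d(w)$ be the number of vertices of $T\setminus\{w\}$ not adjacent to $w$. The vertex $w$ has $t$ neighbours in $\Gamma(v)$. One of them is the end of the edge other than $v$, and $t-1-d(w)$ of them lie in $T$. Hence $w$ has exactly $d(w)$ neighbours in $Y$. Therefore
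$$e(Q,Y)-e(P,Y)=\sum_{w\in Q}d(w)-\sum_{w\in P}d(w).$$
A non-adjacent pair with one vertex in $P$ and one in $Q$ contributes $1$ to each sum. So the difference equals $\nu(Q)-\nu(P)$. The last assertion holds because $|T|=t$ and $|Y|=b$.
\end{proof}

{\it Notation:} Let $(x,y,z)$ be an ascending path. We set
\begin{align*}
P&=P(x,y), & Q&=Q(y,z), & M&=T(x,y)\cap T(y,z),\\
U&=Q(x,y)\setminus M, & V&=P(y,z)\setminus M. &&
\end{align*}
Let $R$ be the set of vertices of $\Gamma(y)\setminus\{x,z\}$ adjacent to neither $x$ nor $z$. Put $m=|M|$ and $r=|R|$.

A common neighbour of $x$ and $z$ has the same level as $y$. Hence the $t$-regular graph induced on $\Gamma(y)$ has the following properties.

\medskip
{\bf (L.1)} $\Gamma(y)$ is the disjoint union of $\{x\}$, $\{z\}$, $P$, $Q$, $M$, $U$, $V$ and $R$.

\medskip
{\bf (L.2)} $Q(x,y)=M\cup U$ and $P(y,z)=M\cup V$. Inside $\Gamma(y)$, the neighbours of $x$ form the set $P\cup M\cup U$, and those of $z$ form the set $Q\cup M\cup V$.

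\medskip
{\bf (L.3)} There is no edge between a vertex of level $h(x)$ and a vertex of level $h(z)$. In particular $e(P,Q)=0$.

\medskip
{\bf (L.4)} $m=r+\varepsilon$. Indeed, $k=2+(2t-m)+r$ by (L.1) and (L.2).

\begin{prop}
For every ascending path $(x,y,z)$,
\begin{equation*}
\begin{split}
\Phi(x,y)-\Phi(y,z)={}&\varepsilon t-2e(M)+2e(U,V)\\
&+2e(R)+2e(R,M\cup U\cup V).
\end{split}
\end{equation*}
\end{prop}

\begin{proof}
Apply Lemma 3.1 with $v=y$ to both edges. For $(x,y)$ the set $Y$ is $\{z\}\cup Q\cup V\cup R$. For $(y,z)$ it is $\{x\}\cup P\cup U\cup R$. By (L.2) and (L.3),
\begin{align*}
\Phi(x,y)&=m+e(M\cup U,\,Q\cup V\cup R)-e(P,\,V\cup R),\\
-\Phi(y,z)&=m+e(M\cup V,\,P\cup U\cup R)-e(Q,\,U\cup R).
\end{align*}
When we add these, the terms $e(U,Q)$ and $e(P,V)$ cancel. We obtain
\begin{equation}\label{sum}
\begin{split}
\Phi(x,y)-\Phi(y,z)={}&2m+e(M,\,P\cup Q\cup U\cup V\cup R)+2e(U,V)\\
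&+e(R,\,M\cup U\cup V)-e(R,\,P\cup Q).
\end{split}
\end{equation}
Summing the valencies in $\Gamma(y)$ over $M$ and over $R$ gives
\begin{align*}
mt&=2m+2e(M)+e(M,\,P\cup Q\cup U\cup V\cup R),\\
rt&=2e(R)+e(R,\,M\cup U\cup V)+e(R,\,P\cup Q).
\end{align*}
Use the first equation to replace the first two terms on the right of \eqref{sum}, and the second to replace the last term. Since $(m-r)t=\varepsilon t$ by (L.4), the result follows.
\end{proof}

\section{The choice of a geodesic}

In this section we assume $t\geq b$, that is $\varepsilon\geq1$, and we prove Theorem 1. Given an ascending edge $(y,z)$ with $y\neq o$, we look for a vertex $x$ below $y$ such that $\Phi(x,y)>\Phi(y,z)$.

\medskip
{\it Notation:} For such an edge $(y,z)$ set $W=P(y,z)$ and
\begin{align*}
C&=\{x\in\Gamma(y)\mid h(x)=h(y)-1\},\\
A&=\{w\in\Gamma(y)\mid h(w)=h(y),\ w\notin\Gamma(z)\}.
\end{align*}
Let $c=|C|\geq1$ and $n=|A|$. The set $C\cup A$ is contained in $\Gamma(y)\setminus(T(y,z)\cup\{z\})$, so
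\begin{equation}\label{cn}
c+n\leq b.
\end{equation}
For $w\in A$ let $\gamma(w)=|C\cap\Gamma(w)|$. For $x\in C$ define
$$m(x)=|W\cap\Gamma(x)|,\qquad a(x)=|A\cap\Gamma(x)|,\qquad E(x)=\sum_{w\in A\setminus\Gamma(x)}\gamma(w),$$
and let $u(x)$ be the number of vertices of $C\setminus\{x\}$ not adjacent to $x$.

For the path $(x,y,z)$, in the notation of Section 3, we have $|M|=m(x)$, $|U|=a(x)$ and $|P|=c-1-u(x)$. Therefore
\begin{equation}\label{tsum}
t=c-1-u(x)+a(x)+m(x).
\end{equation}

\begin{lem}
For every $x\in C$,
$$\Phi(x,y)-\Phi(y,z)\geq b+(t-b)\bigl(c+a(x)\bigr)-E(x).$$
\end{lem}

\begin{proof}
We use the notation of Section 3 for the path $(x,y,z)$. Divide $R$ into the sets $R_-$, $R_0$, $R_+$ of vertices of level $h(y)-1$, $h(y)$, $h(y)+1$. Then $R_-\subseteq C$, $|R_-|=u(x)$ and $R_0=A\setminus\Gamma(x)$.

For $w\in R$, let $\sigma(w)$ be the number of neighbours of $w$ in $R\cup M\cup U\cup V$. Since $w$ is adjacent to neither $x$ nor $z$,
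$$\sigma(w)=t-|\Gamma(w)\cap P|-|\Gamma(w)\cap Q|.$$
Note that $t-|P|\geq m$ and $t-|Q|\geq m$, by (L.2). There are three cases.

\medskip
{\bf (i).} If $w\in R_-$, then $w$ has no neighbour in $Q$, so $\sigma(w)\geq m$.

\medskip
{\bf (ii).} If $w\in R_+$, then $w$ has no neighbour in $P$, so $\sigma(w)\geq m$.

\medskip
{\bf (iii).} If $w\in R_0$, then $w$ has at most $\gamma(w)$ neighbours in $P\subseteq C$, so $\sigma(w)\geq m-\gamma(w)$.

\medskip
Summing over $R$ we get
\begin{equation}\label{first}
2e(R)+e(R,M\cup U\cup V)\geq rm-E(x).
\end{equation}
Next, (L.4) applied to the path $(x',y,z)$ shows that every $x'\in C$ has at least $\varepsilon$ neighbours in $W=M\cup V$. Hence
\begin{equation}\label{second}
e(R,M\cup U\cup V)\geq e(R_-,W)\geq\varepsilon\,u(x)\geq(\varepsilon-1)u(x).
\end{equation}
Finally, by (L.4) again,
\begin{equation}\label{third}
2e(M)\leq m(m-1)=rm+(\varepsilon-1)m.
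\end{equation}
Insert \eqref{first}, \eqref{second} and \eqref{third} in Proposition 3.2, and discard $2e(U,V)$. Using \eqref{tsum} we find
\begin{align*}
\Phi(x,y)-\Phi(y,z)&\geq t+(\varepsilon-1)\bigl(t-m+u(x)\bigr)-E(x)\\
&=t+(\varepsilon-1)\bigl(c-1+a(x)\bigr)-E(x).
\end{align*}
As $\varepsilon-1=t-b$, this is the assertion.
\end{proof}

\begin{lem}
{\bf a.} There is an $x\in C$ with $E(x)\leq\theta b\,(c+a(x))$.\\
{\bf b.} There is an $x\in C$ with $E(x)\leq b^2/16$.
\end{lem}

\begin{proof}
If $n=0$ then $E(x)=0$ for all $x$, so assume $n\geq1$. Let $\overline E$ and $\overline a$ be the averages of $E(x)$ and $a(x)$ over $x\in C$. A vertex $w\in A$ is non-adjacent to $c-\gamma(w)$ vertices of $C$, and $\sum_{w\in A}\gamma(w)=c\,\overline a$. By the Cauchy--Schwarz inequality,
$$\overline E=\frac1c\sum_{w\in A}\gamma(w)\bigl(c-\gamma(w)\bigr)\leq\frac{c\,\overline a\,(n-\overline a)}{n}.$$
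Lemma 2.1, applied to the numbers $c$, $\overline a$ and $n-\overline a$, together with \eqref{cn}, gives
$$\overline E\leq\theta(c+n)(c+\overline a)\leq\theta b\,(c+\overline a).$$
This implies {\bf a}. Also $\overline E\leq cn/4\leq b^2/16$, by \eqref{cn}, which implies {\bf b}.
\end{proof}

\begin{prop}
Assume $t\geq(1+\theta+\eta)b$ with $\eta\geq0$. Let $(y,z)$ be an ascending edge with $y\neq o$. Then there is an ascending path $(x,y,z)$ such that
$$\Phi(x,y)-\Phi(y,z)\geq b+\eta b\,(t-m(x)).$$
\end{prop}

\begin{proof}
Choose $x$ as in Lemma 4.2.a. By Lemma 4.1 the difference is at least $b+\eta b\,(c+a(x))$. By \eqref{tsum} we have $c+a(x)\geq t-m(x)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 1}]
Assume $t\geq(1+\theta+\eta)b$ with $\eta\geq0$. Let $o$ and $x_D$ be any two vertices, at distance $D\geq2$, and take levels with respect to $o$. Choose a neighbour $x_{D-1}$ of $x_D$ of level $D-1$. Repeated use of Proposition 4.3 extends this edge downwards to an ascending path $(o=x_0,x_1,\ldots,x_D)$ with
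$$\Phi(x_{i-1},x_i)-\Phi(x_i,x_{i+1})\geq b+\eta b\,(t-m_i)\qquad(1\leq i\leq D-1).$$
Here $m_i$ is the size of $M_i=\Gamma(x_{i-1})\cap\Gamma(x_i)\cap\Gamma(x_{i+1})$. Add these inequalities. By Lemma 3.1 the sum of the left sides is at most $2tb$. Therefore
\begin{equation}\label{total}
(D-1)+\eta\sum_{i=1}^{D-1}(t-m_i)\leq 2t.
\end{equation}
Since $m_i\leq t$, this gives $D\leq2t+1$. A connected graph of finite valency and finite diameter is finite, so part {\bf a} is proved.

Now let $\eta>0$. The sets $M_i$ and $M_{i+1}$ lie on different levels and are both contained in $T(x_i,x_{i+1})$. Hence $(t-m_i)+(t-m_{i+1})\geq t$. The sum in \eqref{total} is therefore at least $\lfloor(D-1)/2\rfloor\,t\geq(D-2)t/2$. As $t>0$, we get $\eta(D-2)/2\leq2$, which is part {\bf b}.
\end{proof}

The upper bound in the Corollary follows, since the valency and the diameter bound the number of vertices. The lower bound is given by the line graphs of regular trees.

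\section{The proof of Theorem 2}

\begin{proof}[{\bf Proof of Theorem 2}]
Here $t\geq b\geq1$ and $\varepsilon\geq1$. We claim that every ascending edge $(y,z)$ with $y\neq o$ extends to an ascending path $(x,y,z)$ with $\Phi(x,y)>\Phi(y,z)$.

\medskip
{\bf a.} Since $2b+1\leq k\leq32$, we have $b\leq15$. Choose $x$ as in Lemma 4.2.b. By Lemma 4.1,
$$\Phi(x,y)-\Phi(y,z)\geq b-b^2/16>0.$$

\medskip
In the other two cases any neighbour $x$ of $y$ of level $h(y)-1$ will do. By Proposition 3.2 the difference is at least $\varepsilon t-2e(M)$. Moreover $M$ is the neighbourhood of $y$ in the $\mu$-graph of $x$ and $z$.

\medskip
{\bf b.} This $\mu$-graph has no triangle, so $e(M)=0$, while $\varepsilon t\geq1$.

\medskip
{\bf c.} We have $1\leq m\leq\sqrt{\varepsilon t}$, so $2e(M)\leq m(m-1)<\varepsilon t$.

\medskip
This proves the claim. If $o$ and $x_D$ are at distance $D$, the claim gives an ascending path from $o$ to $x_D$ along whose $D$ edges the balance strictly decreases. The balance is an integer of absolute value at most $tb$, by Lemma 3.1. Hence $D\leq2tb+1$, and $\Gamma$ is finite.

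Finally, the line graph of the $(t+2)$-regular tree is connected, infinite and $(2t+2,t)$-regular. Each of its $\mu$-graphs is a single vertex. It therefore satisfies {\bf b} and {\bf c}, and it satisfies {\bf a} when $t\leq15$. This proves the last assertion of the theorem.
\end{proof}

\end{document}
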